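\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\ld}{\backslash}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}[1]{\textup{#1}}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\ql}{\mathbf l}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Quasigroups of Bol-Moufang type]{The Varieties of Quasigroups of
Bol-Moufang Type: An Approach Through Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Phillips and Vojt\v{e}chovsk\'y proved that the $60$ identities of Bol-Moufang
type define exactly $26$ varieties of quasigroups. They found all inclusions
among these varieties, and decided which of them consist of loops or one-sided
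loops. We give a short, self-contained proof of their theorem. Three lemmas on
translations take the place of the computer-generated derivations, and every
distinguishing example is given by a formula. The classification of loops of
Bol-Moufang type is not used.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The aim of this paper is to prove the classification of varieties of
quasigroups of Bol-Moufang type in a way that can be checked by hand from
beginning to end.

The classification, stated below as Theorem \ref{Th:Main}, is due to Phillips
and Vojt\v{e}chovsk\'y \cite{PV2}. Their proof relies on nine derivations
produced by \texttt{Otter}, on fourteen multiplication tables, on the
classification in the loop case \cite{PV1} with its own examples, and on
theorems of Kunen \cite{Ku1}, \cite{Ku2}. They invite the reader to look for
more intuitive arguments, and mention autotopisms as a possible tool. Didurik
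and Shcherbacov \cite{DS} have since written out proofs of most of the
statements about neutral elements. We know of no computer-free proof of the
whole theorem.

Three observations make such a proof short.
\begin{enumerate}
\item[(i)] Six of the identities force the right translations to form a group.
The multiplication is then $x\circ y=xf(y)$ for a permutation $f$ of a group,
and the identity becomes a simple condition on $f$.

\item[(ii)] The identities $x(x(yz))=(x(xy))z$ and $x(y(yz))=(x(yy))z$ make
the set of left translations stable under multiplication by the maps $L_y^2$,
on the left and on the right respectively. Inversion exchanges these two
conditions.

\item[(iii)] Many non-inclusions need no example of their own, and many others
are seen by bracketing the fourth power of a single element in all five ways.
\end{enumerate}

Everything we need about quasigroups and loops is proved here, including the
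required results of Kunen and the equivalence of the Moufang identities. The
only outside facts are the basic properties of octonions stated in Example
\ref{Ex:Oct}. Section \ref{Sc:Hist} records the origin of the arguments that
are not new.

\section{Quasigroups of Bol-Moufang type}

\noindent A \emph{quasigroup} is a nonempty set $Q$ with a multiplication for
which all \emph{translations} $L_a\colon x\mapsto ax$ and
$R_a\colon x\mapsto xa$ are permutations. We write $a\ld b=L_a^{-1}(b)$ and
$b/a=R_a^{-1}(b)$, and compose maps from right to left. Note that $L_a=L_b$
only if $a=b$. We call $Q$ a \emph{left loop} if it has a left neutral element
($L_e=\id$ for some $e$), a \emph{right loop} if it has a right neutral element
($R_e=\id$ for some $e$), and a \emph{loop} if it has both. In a loop the two
elements coincide, and we usually denote them by $1$.

An identity of \emph{Bol-Moufang type} equates two bracketings of one word of
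length four in three variables. The quasigroups satisfying one such identity
form a \emph{variety of Bol-Moufang type}. Two identities are
\emph{equivalent} if they hold in the same quasigroups.

\section{Translations and autotopisms}

\noindent An \emph{autotopism} of a quasigroup $Q$ is a triple
$(\alpha,\beta,\gamma)$ of permutations such that
$\alpha(x)\beta(y)=\gamma(xy)$ for all $x$, $y\in Q$. Autotopisms form a group
under componentwise composition.

\begin{lemma}\label{Lm:Rigid}
If one component of an autotopism is $\id$ and another has a fixed point, then
all three components are $\id$.
\end{lemma}
\begin{proof}
An autotopism permutes the triples $(x,y,xy)$, and any two entries of such a
triple determine the third. So if two entries are fixed, the third is fixed as
well. The given fixed point occurs in a triple together with any prescribed
value of the remaining component, which is therefore $\id$. Now two entries of
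every triple are fixed, and hence all three are.
\end{proof}

Given a group $G$ and a permutation $f$ of $G$ with $f(1)=1$, let $G_f$ be the
quasigroup on $G$ with multiplication
\[
    x\circ y=xf(y).
\]
It has the right neutral element $1$. Since $1\circ y=f(y)$, it is a loop only
when $f=\id$, that is, when it is the group $G$.

\begin{lemma}\label{Lm:Group}
Fix $i\ne j$. If every right translation of $Q$ is the $j$th component of an
autotopism whose $i$th component is $\id$, then $Q$ is of the form $G_f$.
\end{lemma}
\begin{proof}
The $j$th components of all autotopisms with $i$th component $\id$ form a group
$\Gamma$. By Lemma \ref{Lm:Rigid}, at most one element of $\Gamma$ sends a
given $a$ to a given $b$. Since $R_{a\ld b}$ does so, $\Gamma$ is the set of
right translations. In particular $R_e=\id$ for some $e$.

Let $g_y$ be the element of $\Gamma$ with $g_y(e)=y$, and put $x*y=g_y(x)$.
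Then $g_{x*y}=g_yg_x$, so $(Q,*)$ is a group with neutral element $e$. Finally,
$R_y=g_{ey}$ gives $xy=x*f(y)$ with $f=L_e$, and $f(e)=e$.
\end{proof}

\begin{lemma}\label{Lm:Invert}
Let $\Lambda$ be the set of left translations of $Q$. Then
$\Lambda L_y^2=\Lambda$ for all $y$ if and only if $L_y^2\Lambda=\Lambda$ for
all $y$.
\end{lemma}
\begin{proof}
Since $L_x^{-1}=L_xL_x^{-2}=L_x^{-2}L_x$, either condition implies
$\Lambda^{-1}=\Lambda$. Taking inverses then turns each condition into the
other.
\end{proof}

\section{Systematic notation and canonical definitions}

\noindent We adopt the notation of \cite{PV1}, \cite{PV2}. The six words and
the five bracketings are labelled as follows:
\[
\begin{array}{cccccc}
A&B&C&D&E&F\\ \hline
xxyz&xyxz&xyyz&xyzx&xyzy&xyzz
\end{array}
\]
\[
\begin{array}{ccccc}
1&2&3&4&5\\ \hline
a(b(cd))&a((bc)d)&(ab)(cd)&(a(bc))d&((ab)c)d
\end{array}
\]
The term $Xi$ is the word $X$ with bracketing $i$, and for $i<j$ the identity
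$Xi=Xj$ is called $Xij$. This gives $60$ identities. Passing to the opposite
multiplication replaces an identity by its \emph{dual}. On labels, duality acts
by $A\leftrightarrow F$, $B\leftrightarrow E$, $1\leftrightarrow 5$,
$2\leftrightarrow 4$, and fixes $C$, $D$, $3$.

\begin{table}[ht]
\caption{The $26$ varieties}\label{Tb:Main}
\footnotesize
\begin{tabular}{lllcl}
variety&defining identity&identities $Xij$&type&covered by\\ \hline
GR &$x(yz)=(xy)z$&see (\ref{Eq:GR})&2&EQ, LG1, LG2, RG1, RG2\\
EQ &$x(y(zx))=((xy)z)x$&$B23$, $D15$, $E34$&2&MQ, CQ, LC1, RC1\\
MQ &$(xy)(zx)=(x(yz))x$&$B15$, $D23$, $D34$, $E15$&2&LBQ, RBQ, LAQ, RAQ, FQ\\
CQ &$x(y(yz))=((xy)y)z$&$C15$&0&\\
FQ &$x(yx)=(xy)x$&$B45$, $D24$, $E12$&0&\\
MNQ&$x((yy)z)=(x(yy))z$&$C24$&2&\\ \hline
LG1&$x(y(zz))=(x(yz))z$&$D14$, $F14$&R&LG3, LBQ, LC4\\
LG2&$(xy)(zz)=(x(yz))z$&$F34$&R&\\
LG3&$x(y(zy))=(x(yz))y$&$E14$&R&\\
LBQ&$x(y(xz))=(x(yx))z$&$B14$&R&\\
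LC1&$(xx)(yz)=(x(xy))z$&$A34$&2&LC3, LC4, LAQ, LNQ, MNQ\\
LC2&$x(x(yz))=(x(xy))z$&$A14$&0&\\
LC3&$x(x(yz))=((xx)y)z$&$A15$&L&\\
LC4&$x(y(yz))=(x(yy))z$&$C14$&R&LC2\\
LAQ&$x(xy)=(xx)y$&$A13$, $A45$, $C12$&L&\\
LNQ&$(xx)(yz)=((xx)y)z$&$A35$&L&\\ \hline
RG1&$x((xy)z)=((xx)y)z$&$A25$, $D25$&L&RG3, RBQ, RC4\\
RG2&$x((xy)z)=(xx)(yz)$&$A23$&L&\\
RG3&$x((yx)z)=((xy)x)z$&$B25$&L&\\
RBQ&$x((yz)y)=((xy)z)y$&$E25$&L&\\
RC1&$x((yz)z)=(xy)(zz)$&$F23$&2&RC3, RC4, RAQ, RNQ, MNQ\\
RC2&$x((yz)z)=((xy)z)z$&$F25$&0&\\
RC3&$x(y(zz))=((xy)z)z$&$F15$&R&\\
RC4&$x((yy)z)=((xy)y)z$&$C25$&L&RC2\\
RAQ&$x(yy)=(xy)y$&$C45$, $F12$, $F35$&R&\\
RNQ&$x(y(zz))=(xy)(zz)$&$F13$&R&\\ \hline
\end{tabular}
\end{table}

The first two columns of Table \ref{Tb:Main} define $26$ varieties. Among them
are the groups (GR) and the extra (EQ), Moufang (MQ), flexible (FQ), left Bol
(LBQ) and left alternative (LAQ) quasigroups. The third block of the table is
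dual to the second, and the varieties of the first block will turn out to be
self-dual. We leave out the duals of statements already proved.

The other three columns are what we have to justify. The third column
distributes the $60$ identities, with the following $22$ assigned to GR:
\begin{equation}\label{Eq:GR}
\begin{array}{l}
A12,\ B12,\ D12,\ A24,\ B13,\ B24,\ B35,\ C13,\ D13,\ C23,\ E23,\\
F45,\ E45,\ D45,\ F24,\ E35,\ E24,\ E13,\ C35,\ D35,\ C34,\ B34.
\end{array}
\end{equation}
The second row is dual to the first. A variety has \emph{type} 2 if it consists
of loops. It has type L (type R) if it consists of left (right) loops, not all
of which are loops. It has type 0 if some member is not a left loop and some
member is not a right loop. The last column lists the varieties immediately
above the given one. We write $\le$ for the partial order that this column
generates on the $26$ names.

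\section{Neutral elements}\label{Sc:Neutral}

\begin{lemma}\label{Lm:Six}
A quasigroup satisfying one of $C23$, $E23$, $D14$, $E14$, $F14$, $F34$ is of
the form $G_f$. In particular, \V{LG1}, \V{LG2} and \V{LG3} consist of right
loops, and the only loops in them are groups.
\end{lemma}
\begin{proof}
The six identities say that the following triples are autotopisms, so Lemma
\ref{Lm:Group} applies:
\[
\begin{array}{ll@{\qquad}ll}
C23:&(R_y,\ L_yL_{yy}^{-1},\ \id),&E23:&(R_y,\ R_yL_y^{-1}R_y^{-1},\ \id),\\[2pt]
D14:&(\id,\ R_x,\ L_x^{-1}R_xL_x),&F34:&(\id,\ R_z,\ R_z^{-1}R_{zz}),\\[2pt]
E14:&(\id,\ L_yR_yL_y^{-1},\ R_y),&F14:&(\id,\ R_{zz}R_z^{-1},\ R_z).
\end{array}\qedhere
\]
\end{proof}

\begin{lemma}\label{Lm:Easy}
The varieties \V{LBQ} and \V{LC4} consist of right loops; \V{LAQ}, \V{LNQ} and
\V{LC3} consist of left loops; \V{MNQ}, \V{LC1} and \V{GR} consist of loops.
\end{lemma}
\begin{proof}
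Put $z=x\ld x$ in $B14$, $z=y\ld y$ in $C14$, and $z=(yy)\ld(yy)$ in $C24$. We
get $u=uz$, where $u=x(yx)$ in the first case and $u=x(yy)$ in the other two.
The variable not involved in $z$ lets $u$ range over $Q$, so $z$ is right
neutral. As $C24$ is self-dual, MNQ and its subvariety GR consist of loops.

In $A35$, the choice $y=(xx)\ld(xx)$ gives $yz=z$ for all $z$. In a left
alternative quasigroup, let $e=a/a$. Then $(ee)a=e(ea)=ea$, so $ee=e$. Hence
$L_e^2=L_e$ and $L_e=\id$.

The identities $A15$ and $A34$ provide the autotopisms $(L_{xx},\id,L_x^2)$ and
$(L_x^2,\id,L_{xx})$, respectively. For $x=a/a$ the map $L_x^2$ fixes $a$, so
$e=xx$ is left neutral by Lemma \ref{Lm:Rigid}. Finally, $A34$ with $y=e$ reads
$(xx)z=(x(xe))z$, whence $xe=x$ for all $x$.
\end{proof}

\begin{lemma}\label{Lm:Loops}
A quasigroup satisfying one of $D34$, $B15$, $B23$, $D15$ is a loop.
\end{lemma}
\begin{proof}
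\emph{$D34$}: $(xy)(zx)=(x(yz))x$. Fix $a$ and let $e=a\ld a$. With $y=a$,
$z=e$ we get $(xa)(ex)=(xa)x$, so $e$ is left neutral. Then $x=z=e$ gives
$ye=(ye)e$ for all $y$, so $e$ is right neutral.

\smallskip
\emph{$B15$}: $x(y(xz))=((xy)x)z$, that is, $L_xL_yL_x=L_{(xy)x}$. Define $x'$
by $(xx')x=x$. Then $L_{x'}=L_x^{-1}$, and so $x''=x$. Since $x'(xx)=x$ and
$x(x'x)=x$,
\[
    L_{xx'}=L_{(x'(xx))x'}=L_x^{-1}L_{xx}L_x^{-1}
    =L_x^{-1}L_{(x(x'x))x}L_x^{-1}=L_{x'x}.
\]
Thus $e=xx'=x'x$ satisfies $ex=x=xe$. Moreover $e(x(ee))=((ex)e)e=x=e(xe)$, so
$ee=e$. It remains to show that any two idempotents $p$, $q$ are equal. We have
$p'=p$, so $u=pq$ satisfies $pu=q$. Therefore $(up)u=p(q(pu))=pq=u$, which
means that $p=u'$. Hence $pq=u=p'=p=pp$, and $q=p$.

\smallskip
\emph{$B23$}: $x((yx)z)=(xy)(xz)$. Fix $a$ and let $e=a/a$. With $x=a$, $y=e$
we get $a(az)=(ae)(az)$, so $ae=a$. With $(x,y,z)=(e,a,e)$ we get $a=a(ee)$, so
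$ee=e$. Thus every $a/a$ is an idempotent and equals $a\ld a$.

If $xy$ is an idempotent, then $x((yx)y)=(xy)(xy)=xy$, so $yx=y/y$. This is
again an idempotent, and the same argument gives $xy=x/x$. A fixed idempotent
$e$ can be written as $xy$ for every $x$, so $e=x/x=x\ld x$ for every $x$.

\smallskip
\emph{$D15$}: $x(y(zx))=((xy)z)x$. We first note that
\begin{equation}\label{Eq:Step}
    ea=a\ \text{ and }\ ab=e\quad\text{imply}\quad be=b,
\end{equation}
because $(x,y,z)=(e,a,b)$ gives $e(a(be))=ee$, so that $a(be)=e=ab$. Now fix
$a$, let $e=a/a$, and choose $b$, $c$ with $ab=e=ca$. By (\ref{Eq:Step}),
\[
    (ec)a=((ab)c)a=a(b(ca))=a(be)=ab=ca.
\]
Hence $ec=c$, and (\ref{Eq:Step}) for the pair $c$, $a$ gives $ae=a$. Then
$e(a(ee))=((ea)e)e=e(ae)$, so $ee=e$. Write $L=L_e$, $R=R_e$. Setting $x=y=e$
gives $L^2R=RL$, and setting $x=z=e$ gives $LR=R^2L$. So $RL=L(LR)=(LR)(RL)$.
It follows that $LR=RL=\id$, and then $L=L^2R=\id$ and $R=\id$.
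\end{proof}

\section{Equivalences}\label{Sc:Equiv}

\begin{lemma}\label{Lm:GR}
Each identity listed for \V{GR}, \V{LAQ} or \V{FQ} is equivalent to the
defining identity of that variety.
\end{lemma}
\begin{proof}
The defining identities clearly imply the listed ones. Conversely, cancel an
outer factor in $A12$, $B12$, $D12$, $A45$, $C12$, $B45$ and $E12$. In $A24$,
$B13$, $B24$, $B35$, $C13$, $D13$, $A13$ and $D24$, treat the product of two
variables that occurs on both sides as a new variable.

Up to duality only $E23$ and $C23$ are left, and by Lemma \ref{Lm:Six} we may
work in $G_f$. With $x=y=1$, the identity $E23$ reads $f^2(z)=f(z)$. With
$x=1$, the identity $C23$ reads $f(yf(y)f(z))=f(y)f(yf(z))$, and the choice
$f(z)=f(y)^{-1}$ gives $f(yf(y)^{-1})=1$. In both cases $f=\id$.
\end{proof}

\begin{lemma}\label{Lm:LG1}
Each of $D14$ and $F14$ holds precisely in the quasigroups $G_f$ where $f$ is
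an automorphism with $f^2=\id$. These quasigroups satisfy $X14$ for every $X$.
\end{lemma}
\begin{proof}
By Lemma \ref{Lm:Six} we may work in $G_f$. With $z=1$, the identity $D14$
reads $f(yf^2(x))=f(y)f(x)$. Taking $y=1$ shows that $f^2=\id$, and then $f$ is
an automorphism.

Put $t(z)=f(z)^{-1}f(zf(z))$ and $u=yf(z)$. Then $F14$ reads
$f(u\,t(z))=f(u)f(z)$. Taking $u=1$ shows that $t(z)=z$. So $f$ is an
automorphism, and $z=t(z)=f^2(z)$.

Conversely, if $f$ is an automorphism with $f^2=\id$, the five bracketings of
$a\circ b\circ c\circ d$ equal $af(b)$ times
\begin{equation}\label{Eq:Five}
    cf(d),\qquad cd,\qquad f(c)d,\qquad cf(d),\qquad f(c)f(d),
\end{equation}
respectively. The first and the fourth agree.
\end{proof}

\begin{lemma}\label{Lm:Moufang}
The four identities listed for \V{MQ} are equivalent, and so are the three
listed for \V{EQ}. All seven imply flexibility.
\end{lemma}
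\begin{proof}
Let $Q$ satisfy one of $B15$, $D34$, $B23$, $D15$. It is a loop by Lemma
\ref{Lm:Loops}. It is flexible, as we see by setting $y=1$ in $D34$ and $z=1$
in the other three.

Put $x^{-1}=x\ld 1$. We claim that $L_{x^{-1}}=L_x^{-1}$ and
$R_{x^{-1}}=R_x^{-1}$. In $B15$, $D34$ and $D15$, the first equality follows
from $y=x^{-1}$. The second follows by duality for $D15$ and for $D34$, which
is self-dual in the presence of flexibility. In $B15$ and $B23$ it follows from
$z=x^{-1}$. It remains to derive the first equality from $B23$. Taking
$z=(yx)^{-1}$ gives $(xy)(xz)=x=(xy)y^{-1}$. Hence $x(yx)^{-1}=y^{-1}$, that
is, $x=y^{-1}(yx)$. This proves the claim.

If $z=xy$, the claim gives in turn $x=zy^{-1}$, $y^{-1}=z^{-1}x$ and
$z^{-1}=y^{-1}x^{-1}$. So $J\colon x\mapsto x^{-1}$ is an involutory
antiautomorphism, and $Q$ satisfies the dual of each of its identities. This
takes care of $E15$, $D23$ and $E34$.

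Write $L=L_x$ and $R=R_x$. These maps commute by flexibility, and
$JLJ=R^{-1}$. Our four identities say that the following triples are
autotopisms:
\begin{equation}\label{Eq:Triples}
\begin{array}{ll@{\qquad}ll}
B15:&(LR,\ L^{-1},\ L),&D34:&(L,\ R,\ LR),\\[2pt]
B23:&(LR^{-1},\ L,\ L),&D15:&(L,\ R^{-1},\ LR^{-1}).
\end{array}
\end{equation}
If $(\alpha,\beta,\gamma)$ is an autotopism, then
$\alpha(uv)\beta(v^{-1})=\gamma(u)$, so $(\gamma,J\beta J,\alpha)$ is one too.
This operation interchanges the two triples in each row of (\ref{Eq:Triples}).
\end{proof}

\section{Implications}\label{Sc:Imp}

\noindent We will use the following evident equalities of terms:
\begin{equation}\label{Eq:Alt}
    A1=A3,\quad A4=A5,\quad C1=C2\quad\text{in LAQ};\qquad
    C4=C5\quad\text{in RAQ}.
\end{equation}

\begin{lemma}\label{Lm:LC}
In a right loop, $A14$ and $C14$ are equivalent.
\end{lemma}
\begin{proof}
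The two identities say that $L_y^2L_x=L_{y(yx)}$ and $L_xL_y^2=L_{x(yy)}$. They
imply $L_y^2\Lambda=\Lambda$ and $\Lambda L_y^2=\Lambda$, respectively. The
converse implications hold in a right loop, because $L_w$ sends the right
neutral element to $w$. Now apply Lemma \ref{Lm:Invert}.
\end{proof}

\begin{lemma}\label{Lm:Incl}
If $\mathcal A\le\mathcal B$, then $\mathcal A\subseteq\mathcal B$.
\end{lemma}
\begin{proof}
We go through the last column of Table \ref{Tb:Main}. The row GR is trivial,
the row LG1 is Lemma \ref{Lm:LG1}, and the row LC4 follows from Lemmas
\ref{Lm:Easy} and \ref{Lm:LC}.

An LC1-quasigroup is a loop, and $z=1$ in $A34$ gives the left alternative law.
By (\ref{Eq:Alt}) it satisfies $A14$, $A15$ and $A35$. It satisfies $C14$ by
Lemma \ref{Lm:LC}, and then $C24$ by (\ref{Eq:Alt}).

A Moufang quasigroup is a flexible loop satisfying $B15$. Flexibility turns
$B15$ into $B14$, and $y=1$ in $B15$ gives the left alternative law. The rest
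of the row MQ is dual.

In an extra quasigroup, $E34$ provides the autotopism $(R,RL^{-1},R)$, in the
notation of (\ref{Eq:Triples}). We obtain the further autotopisms
\begin{align}
    (LR^{-1},L,L)\,(R,RL^{-1},R)&=(L,R,LR),\notag\\
    (L,R,LR)\,(L,R^{-1},LR^{-1})&=(L^2,\id,L^2).\label{Eq:Extra}
\end{align}
The first expresses $D34$, so the quasigroup is Moufang and hence left and
right alternative. The second expresses $A14$, which gives $A34$ by
(\ref{Eq:Alt}). Thus EQ lies in LC1, and dually in RC1. Finally, $C14$ and
(\ref{Eq:Alt}) give $C15$.
\end{proof}

\section{Distinguishing examples}\label{Sc:DE}

\noindent The \emph{fourth powers} of an element $p$ are the values
$p_1,\dots,p_5$ of the five bracketings of $pppp$. If $p_i\ne p_j$, then all
six identities $Xij$ fail.

\begin{example}\label{Ex:Lin}
On $\Z_5$ let $x\circ y=ax+by$ with $a,b\ne0$. This quasigroup is a right loop
only if $a=1$, and a left loop only if $b=1$. So none of the following four is
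a loop.
\begin{enumerate}
\item[(a)] For $x+2y$, both sides of $F34$ equal $x+2y+6z$. The fourth powers
of $1$ are $0,1,4,4,2$, so only identities $X34$ can hold. All of these except
$F34$ define varieties of loops. Hence LG2 is the only one of the $26$
varieties containing this quasigroup.

\item[(b)] For $-2x+y$, both sides of $A15$ equal $-4x-2y+z$, so it lies in
LC3. The fourth powers of $1$ are $0,1,1,2,0$, so it is not in LC2, LAQ, LNQ or
MNQ.

\item[(c)] For $-x+y$, every square is the left neutral element $0$, so it lies
in LNQ. The fourth powers of $1$ are $3,0,0,2,0$, so it is not in LC2, LC3, LAQ
or MNQ.

\item[(d)] The operation $-x-y$ is commutative and satisfies
$x\circ(x\circ y)=y$, so it lies in FQ and LC2. It is neither a left nor a
right loop.
\end{enumerate}
\end{example}

\begin{example}\label{Ex:LG1}
Let $G=S_4$, and let $f$ be conjugation by $(3\,4)$. Then $G_f$ lies in LG1 and
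is not a loop. Let $p=(1\,2\,3)$ and $q=f(p)=(1\,2\,4)$. By (\ref{Eq:Five}),
the fourth powers of $p$ are $pq$ times $pq$, $p^2$, $qp$, $pq$, $q^2$. As
$pq\ne qp$ and $p^2\ne q^2$, only the first and the fourth agree. So $G_f$
satisfies no identities $Xij$ other than the $X14$.
\end{example}

\begin{example}\label{Ex:LG3}
On $\Z_6$ let $x\circ y=x+y+2\pi(y)$, where $\pi(y)\in\{0,1\}$ is the parity of
$y$. This is $G_f$ for $f=(1\,3\,5)$. Both sides of $E14$ equal
\[
    x+2y+z+2\bigl(\pi(y)+\pi(z)+\pi(y+z)\bigr),
\]
so it lies in LG3. With $x=y=0$, both $A14$ and $B14$ read $f^3(z)=f(z)$. Hence
it is not in LC2 or LBQ.
\end{example}

\begin{example}\label{Ex:LAQ}
On $\Z_6$ let $x\circ y=x+y+3\delta(x)$, where $\delta(x)=0$ if $3$ divides
$x$, and $\delta(x)=1$ otherwise. This is a quasigroup because
$\delta(x+3)=\delta(x)$. Since $\delta(x\circ x)=\delta(x)$, both
$x\circ(x\circ y)$ and $(x\circ x)\circ y$ equal $2x+y$, so it lies in LAQ. It
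is not a loop, since $0$ is left neutral and $1\circ0=4$.
\end{example}

\begin{example}\label{Ex:CQ}
Let $\alpha$ and $\beta$ be the involutory automorphisms of the quaternion
group $\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ with $\alpha(\qi)=\qj$ and
$\beta(\qi)=-\qj$. Put $x\circ y=\alpha(x)\beta(y)$. This is neither a left nor
a right loop, as $\alpha,\beta\ne\id$. The two sides of $C15$ are
\[
    \alpha(x)\cdot\beta\alpha(y)\,\alpha(y)\cdot\beta(z)
    \quad\text{and}\quad
    \alpha(x)\cdot\beta(y)\,\alpha\beta(y)\cdot\beta(z).
\]
For $y=\pm1,\pm\qi,\pm\qj,\pm\qk$, the middle factor is $1,-\qk,\qk,1$ on both
sides. So the quasigroup lies in CQ. The fourth powers of $\qi$ are
$\qk,-\qk,1,-\qk,\qk$, so it is not in LC2, RC2 or FQ.
\end{example}

\begin{example}\label{Ex:LC1}
Let $T=\Z_3^2\cup\{e\}$ be the Steiner loop of order $10$: the element $e$ is
neutral, $ss=e$, and $st=-s-t$ for distinct $s,t\in\Z_3^2$. It is commutative
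and satisfies $s(st)=t$. Put $\varepsilon_e=1$ and $\varepsilon_s=-1$ for
$s\ne e$, and define a loop on $T\times\Z_3$ by
\[
    (s,a)(t,b)=(st,\ a+\varepsilon_sb).
\]
For $x=(s,a)$, $y=(t,b)$, $z=(u,c)$, the second coordinates of $(xy)z$ and
$x(yz)$ differ by $(\varepsilon_{st}-\varepsilon_s\varepsilon_t)c$. Hence
$(xy)z=x(yz)$ whenever $s=e$ or $s=t$. Squares have first coordinate $e$, so
$(xx)(yz)=((xx)y)z=(x(xy))z$, and the loop lies in LC1.

On the other hand, $(xy)z\ne x(yz)$ whenever $e$, $s$, $t$ are distinct and
$c\ne0$. Take $a=b=1$, and let $z$ be $x$, $y$, or the square $(e,2)$ of
$(e,1)$. We see that the loop is not in FQ, RAQ or RNQ. Nor is it in CQ, RBQ,
RC2 or RC3, since each of their defining identities becomes the right
alternative law when a suitable variable is made neutral.

Finally, it is not in LBQ. Otherwise its quotient $T$ would satisfy
$L_sL_tL_s=L_{s(ts)}=L_t$. As $L_s^2=\id$, the left translations of $T$ would
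commute and generate a $2$-group, which cannot be transitive on $10$ points.
\end{example}

\begin{example}\label{Ex:Oct}
We use these standard facts about the real octonions \cite{CS}. The nonzero
octonions form a Moufang loop $\mathbb O^*$. The eight standard basis elements
and their negatives form a subloop $\mathbb O_{16}$, in which every square is
$\pm1$. It contains elements $\qi$, $\qj$, $\ql$ with $\qi^2=-1$,
$(\qi\qj)\ql=-\qi(\qj\ql)$ and $(\qj\qi)\ql=-\qj(\qi\ql)$.
\begin{enumerate}
\item[(a)] In $\mathbb O_{16}$ we have $L_x^2=L_{xx}=\pm\id$, so
$(L_x^2,\id,L_x^2)$ is an autotopism. By (\ref{Eq:Extra}), the loop lies in EQ.
It is not a group, so by Lemma \ref{Lm:Six} it is not in LG2 or LG3.

\item[(b)] In $\mathbb O^*$ the element $2\qi=(1+\qi)^2$ is a square, so $A35$
and $C24$ fail. By (\ref{Eq:Alt}), so do $A14$, $A15$ and $C15$. Thus
$\mathbb O^*$ lies in MQ but not in LNQ, MNQ, LC2, LC3 or CQ.
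\end{enumerate}
\end{example}

\begin{lemma}\label{Lm:Converse}
If $\mathcal A\subseteq\mathcal B$, then $\mathcal A\le\mathcal B$.
\end{lemma}
\begin{proof}
Suppose first that $\mathcal B$ is maximal with respect to $\le$. There are
$17$ such varieties: LG2, LG3, LBQ, LC2, LC3, LAQ, LNQ, their duals, and CQ,
FQ, MNQ. Let $M(\mathcal A)$ be the set of those that contain $\mathcal A$. We
must show that all members of $M(\mathcal A)$ are $\ge\mathcal A$, which is
trivial for GR. Note that $M(\mathcal A)$ shrinks as $\mathcal A$ grows.

By Example \ref{Ex:Oct}(a) and duality, $M(\V{EQ})$ omits LG2, LG3, RG2 and
RG3. The other $13$ maximal varieties are $\ge\V{EQ}$. Examples
\ref{Ex:Oct}(b) and \ref{Ex:LC1} each remove eight of these $13$, the former
with the help of duality. Together with Example \ref{Ex:LG1}, this gives
\begin{align*}
    M(\V{MQ})&=\{\V{LBQ},\V{RBQ},\V{LAQ},\V{RAQ},\V{FQ}\},\\
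    M(\V{LC1})&=\{\V{LC2},\V{LC3},\V{LAQ},\V{LNQ},\V{MNQ}\},\\
    M(\V{LG1})&=\{\V{LC2},\V{LBQ},\V{LG3}\}.
\end{align*}
Five more cases now follow without any example:
\begin{align*}
    M(\V{LC2})\subseteq M(\V{LC4})&\subseteq M(\V{LC1})\cap M(\V{LG1})=\{\V{LC2}\},\\
    M(\V{LBQ})&\subseteq M(\V{MQ})\cap M(\V{LG1})=\{\V{LBQ}\},\\
    M(\V{LAQ})&\subseteq M(\V{MQ})\cap M(\V{LC1})=\{\V{LAQ}\},\\
    M(\V{MNQ})&\subseteq M(\V{LC1})\cap M(\V{RC1})=\{\V{MNQ}\}.
\end{align*}
In the six remaining cases we also have $M(\mathcal A)=\{\mathcal A\}$. For LG2
this is Example \ref{Ex:Lin}(a). For LC3 and LNQ, start from $M(\V{LC1})$ and
use Example \ref{Ex:Lin}(b) and (c). For LG3, start from $M(\V{LG1})$ and use
Example \ref{Ex:LG3}. Both FQ and CQ contain a quasigroup with no one-sided
neutral element, by Examples \ref{Ex:Lin}(d) and \ref{Ex:CQ}. By Section
\ref{Sc:Neutral}, the only candidates for them are therefore LC2, RC2, FQ and
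CQ. We finish with $M(\V{FQ})\subseteq M(\V{MQ})$ and Example \ref{Ex:CQ}.

Now suppose that $\mathcal B$ is not maximal. In the order $\le$ we have the
greatest lower bounds
\begin{gather*}
    \V{GR}=\V{LG2}\wedge\V{FQ},\qquad \V{EQ}=\V{CQ}\wedge\V{FQ},\qquad
    \V{MQ}=\V{LAQ}\wedge\V{FQ},\\
    \V{LC1}=\V{LC3}\wedge\V{LNQ},\qquad \V{LG1}=\V{LG3}\wedge\V{LBQ}.
\end{gather*}
For these five varieties $\mathcal B$, the claim follows from the maximal case.
Up to duality, only $\mathcal B=\V{LC4}$ is left. If
$\mathcal A\subseteq\V{LC4}$, then $\mathcal A\le\V{LC2}$, so either
$\mathcal A\le\V{LC4}$ or $\mathcal A$ is LC2. The latter is impossible, since
the quasigroup of Example \ref{Ex:Lin}(d) is not a right loop.
\end{proof}

\section{Main result}

\begin{theorem}[Phillips and Vojt\v{e}chovsk\'y]\label{Th:Main}
The identities of Bol-Moufang type define exactly $26$ varieties of
quasigroups, namely those of Table \ref{Tb:Main}. The third column of the table
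gives the classes of equivalent identities, and the fourth gives the type of
each variety. One variety is contained in another if and only if this follows
from the fifth column by reflexivity and transitivity.
\end{theorem}
\begin{proof}
By Section \ref{Sc:Equiv}, each of the $60$ identities defines the variety in
whose row it appears. By Lemmas \ref{Lm:Incl} and \ref{Lm:Converse}, inclusion
coincides with the partial order $\le$. In particular the $26$ varieties are
distinct, so identities in different rows are not equivalent.

The neutral elements required by the fourth column exist by Section
\ref{Sc:Neutral}. For a member that is not a loop, take Example \ref{Ex:LG1} in
LG1, LG3, LBQ and LC4, Example \ref{Ex:Lin}(a)--(c) in LG2, LC3 and LNQ, and
Example \ref{Ex:LAQ} in LAQ. The varieties LC2, FQ and CQ have type 0 by
Examples \ref{Ex:Lin}(d) and \ref{Ex:CQ}. The remaining rows are dual.
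\end{proof}

\section{Historical remarks}\label{Sc:Hist}

\noindent The study of these identities goes back to Fenyves \cite{Fe1},
\cite{Fe2}. The names of the varieties, and the plan of testing inclusions
against the $17$ maximal ones, are taken from \cite{PV2}.

Lemmas \ref{Lm:Rigid} and \ref{Lm:Group} belong to the classical theory of
regular permutations of quasigroups; see \cite{Be}, \cite{Sh}. What we add is
their use in Lemmas \ref{Lm:Six} and \ref{Lm:LG1}. Lemma \ref{Lm:Invert}
condenses, and extends to quasigroups, the argument with left inverses by which
the LC identities are compared in \cite{PV1}.

The statements of Lemma \ref{Lm:Easy}, and several of the substitutions in its
proof, can be found in \cite{Ku2}, \cite{PV2} and \cite{DS}. The routine
reductions in Lemma \ref{Lm:GR} are those of \cite{PV1}. Lemma \ref{Lm:Loops}
is due to Kunen \cite{Ku1}, \cite{Ku2}; for the Moufang identities see also
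\cite{IS} and the discussion in \cite{Ke}. Our argument for $D34$ is
essentially Kunen's. For $B15$ we follow his plan of showing that the local
neutral elements are two-sided, idempotent and all equal, and we adapt that
plan to the extra identities. For loops, Lemma \ref{Lm:Moufang} and the
inclusions of EQ and MQ are classical, as is the calculus of autotopisms used
to prove them \cite{Br}, \cite{Fe1}, \cite{Fe2}.

Linear quasigroups serve as counterexamples already in \cite{Ku2}, and the
affine members of all $26$ varieties are examined in \cite{Ch}. Example
\ref{Ex:LG3} was obtained by recognizing a formula in a table of \cite{PV2}.
Example \ref{Ex:LAQ} is isomorphic to a table in \cite{DS}.

\end{document}
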